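\documentclass[prd,reprint,amsmath,amssymb,floatfix,aps,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\DeclareMathOperator{\gd}{gd}
\newcommand{\TeV}{\,{\rm TeV}}

\begin{document}

\title{Sharp bounds on the growth of the baryon number violating rate\\ with the proton-proton collision energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The factor $\eta$ by which the electroweak baryon-number violating cross section grows from 13 TeV to a higher collision energy has been computed only for particular models of the quark-level process. We bound it for whole classes of models. Positivity of the parton distributions, together with the CT18 integrals published by Qiu and Tye, gives $4.1\times10^3\le\eta(25\TeV)\le5.1\times10^4$ for every concave phase space factor. Under two conditions on the slope of the quark distribution we find the optimal bounds: every nondecreasing factor gives at least $8.5\times10^3$, and every concave one at most $3.2\times10^4$. The steeper factor of Tye and Wong gives $(0.53\text{--}1.7)\times10^5$, well above the range $(0.86\text{--}1.6)\times10^4$ quoted so far. Any cross section confined to energies above the barrier gives at least $1.2\times10^3$. In a step model of the tilted sphaleron potential, the number of same sign leptons per event grows by at most a factor 4, or 5 with the angular suppression of Qiu and Tye, rather than by an order of magnitude.
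\end{abstract}

\maketitle

\section{Introduction}

The standard electroweak model allows baryon-number violation (BV)~\cite{tHooft}, which is needed to explain the excess of matter in the Universe. Vacua of different Chern-Simons number $n$ are separated by the sphaleron barrier, of height $E_{\rm sph}\simeq9\TeV$~\cite{Manton,KM}, and a transition changes the baryon and lepton numbers by $3\Delta n$.

It is not settled whether two colliding quarks can cross this barrier at an observable rate. Tye and Wong treat $n$ as a coordinate in a periodic potential, and argue that its Bloch bands remove the exponential suppression above $E_{\rm sph}$~\cite{TW15,TW17}. Semiclassical calculations find that the suppression persists~\cite{Bezrukov,KhozeMilne}. For a quark-level cross section $\hat\sigma=p_{\rm sph}/m_W^2$ above 9 TeV, the CMS data at 13 TeV now require $p_{\rm sph}<0.0034$~\cite{CMS}.

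The benefit of raising the proton-proton energy $E_{pp}$ is measured by
\begin{equation}
\eta(E_{pp})=\frac{\sigma_{\rm BV}(E_{pp})}{\sigma_{\rm BV}(13\TeV)}\;.
\end{equation}
The unknown normalization of $\hat\sigma$ cancels here, but its unknown energy dependence does not. Ellis and Sakurai took $\hat\sigma$ to be constant above the barrier~\cite{ES}, and Ref.~\cite{PPS} added an $s$-wave unitarity cap. Qiu and Tye~\cite{QT} included the band structure and two models of phase space suppression (PSS), which describes the loss of energy to baryon-number conserving (BC) directions. With the CT18 parton distribution functions (PDFs)~\cite{CT18} they found $\eta(25\TeV)\simeq(0.86\text{--}1.6)\times10^4$, taking the spread among their models as the uncertainty.

Here we determine how far $\eta$ can vary when no model is chosen. The integrals tabulated in Ref.~\cite{QT} are moments of the quark-quark luminosity, so they constrain cross sections that were not computed there. We first use this to derive a crude two-sided bound, which needs only positivity of the PDFs. Next, under two conditions on the slope of the PDFs, we show that a faster rise of $\hat\sigma$ always gives a larger $\eta$. This yields the optimal bounds, Eq.~\eqref{eq:sharp}, and a law for the dependence of $\eta$ on the threshold exponent of $\hat\sigma$, Eq.~\eqref{eq:law}. The numbers are collected in Table~\ref{tab:out}. The lower end of the range in Ref.~\cite{QT} turns out to hold for every nondecreasing PSS factor. Its upper end is the smallest value among all isotropic models.

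That luminosity ratios grow with the invariant mass is familiar from numerical work~\cite{MR}, and Ref.~\cite{ES} noted that a higher barrier steepens the energy dependence. Our mathematical tools are the classical ones of total positivity and log-concavity~\cite{Karlin,KN,BMP,Prekopa}. What is new is the set of bounds. All our numbers follow by elementary arithmetic from the published tables, with no new PDF integration.

Events with larger $|\Delta n|$ contain more same sign charged leptons. Reference~\cite{QT} suggested that the average $|\Delta n|$ gains an order of magnitude between 13 and 25 TeV. In Sec.~\ref{sec:lep} we bound this gain and find that it is smaller.

\section{Bounds on $\eta(E_{pp})$}

We write $E$ for $E_{pp}$, in TeV when it is a subscript, and $v=\sqrt{x_1x_2}\,E$ for the quark-quark energy. As in Ref.~\cite{QT}, $\hat\sigma$ is flavor independent, so the PDFs enter through
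\begin{equation}
F_E(x)=x\sum_q f_{q/p}(x,\mu_F^2)\;.
\end{equation}
The sum is over $u,d,s$ and their antiquarks, and Ref.~\cite{QT} takes $\mu_F=E$.

In the band model for the Manton potential~\cite{TW15,QT}, all energies above $M=9.1052\TeV$ are allowed. This is the lower edge of the band centered at 9.113 TeV. Twelve narrow bands lie below $M$, the lowest at 8.621 TeV. With $y=\ln(v/M)$ and $g_E(u)=F_E(Me^u/E)$,
\begin{align}
\sigma_{\rm BV}(E)&=\int dy\,L_E(y)\,\hat\sigma(y)\;,\\
L_E(y)&=2\int du\,g_E(u)\,g_E(2y-u)\;.\label{eq:L}
\end{align}
We write $\eta[K]$ for the enhancement when $\hat\sigma=\sigma_0K(y)$, with $K=0$ for $y<0$.

The $\theta$ PSS of Ref.~\cite{QT} sends the energy $v\sin\theta$ into the BV direction, with $\theta$ uniform in $[0,\pi/2]$. For a cutoff at $M$ this is the same as using
\begin{equation}
K_\theta(y)=\frac2\pi\arccos e^{-y}\;.
\end{equation}
Their $K$ PSS multiplies the band model by
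\begin{equation}
\left[\frac12+\frac{\gd(\alpha t)}{\pi}\right]^\beta,\qquad t=\ln\frac{v}{9\TeV}=y+t_0\;,
\label{eq:Kab}
\end{equation}
where $\gd u=2\arctan e^u-\pi/2$ and $t_0=0.01162$.

Let $\sigma_b$ and $\eta_b$ refer to the band model without PSS, and let $\langle\cdots\rangle_b$ be the average over its events. Each cross section $\sigma_\alpha$ with $\beta=1$ then measures a moment,
\begin{equation}
G_\alpha\equiv\langle\gd(\alpha t)\rangle_b=\pi\left(\frac{\sigma_\alpha}{\sigma_b}-\frac12\right).
\end{equation}
The inputs are listed in Table~\ref{tab:in}. We take them to be correct to half a unit in the last digit, and we round all bounds outward.

\begin{table*}
\caption{Input cross sections in units of $\sigma_0$, from Table III of Ref.~\cite{QT} (Manton potential, CT18NNLO).}
\label{tab:in}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$E/{\rm TeV}$ & $\sigma_b$ & $\sigma_{\alpha=0.1}$ & $\sigma_{\alpha=1}$ & $\sigma_{\alpha=10}$\\
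\midrule
13 & $9.738\times10^{-7}$ & $4.883\times10^{-7}$ & $5.004\times10^{-7}$ & $6.122\times10^{-7}$\\
13.6 & $2.987\times10^{-6}$ & $1.498\times10^{-6}$ & $1.540\times10^{-6}$ & $1.912\times10^{-6}$\\
14 & $5.716\times10^{-6}$ & $2.867\times10^{-6}$ & $2.951\times10^{-6}$ & $3.699\times10^{-6}$\\
20 & $1.149\times10^{-3}$ & $5.779\times10^{-4}$ & $6.081\times10^{-4}$ & $8.329\times10^{-4}$\\
25 & $8.322\times10^{-3}$ & $4.193\times10^{-3}$ & $4.481\times10^{-3}$ & $6.363\times10^{-3}$\\
50 & 0.3106 & 0.1576 & 0.1773 & 0.2637\\
100 & 2.424 & 1.239 & 1.461 & 2.159
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsection{Crude bound}\label{sec:crude}

In this subsection we assume only that $L_E\ge0$. Let $K$ be nonnegative and concave on $y\ge0$, and hence nondecreasing. Examples are the plain cutoff, $K_\theta$, and Eq.~\eqref{eq:Kab} for $\beta\le1$. Since all $y\ge0$ are allowed in the band model, $\sigma_{\rm BV}=\sigma_b\langle K\rangle_b$. For any $c>0$ and $y\ge0$, concavity gives
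\begin{equation}
\min(1,y/c)\le K(y)/K(c)\le\max(1,y/c)\;.
\label{eq:sandwich}
\end{equation}

Choose $c=0.145$ and define
\begin{equation}
\phi(y)=\frac{\gd(10t)-\gd(10t_0)}{\pi/2-\gd(10t_0)}\;.
\end{equation}
The denominator is 1.4548 and $\gd'\le1$, so $\phi\le\min(1,y/c)$ for $y\ge0$. For $y<0$, $\phi$ is negative. Hence $K\ge K(c)\,\phi$ everywhere.

In the other direction, $t+0.0431$ is positive on every band and exceeds $y$. Thus $K(y)\le K(t+0.0431)$, and Jensen's inequality applies to the right side. Together with Eq.~\eqref{eq:sandwich}, this gives
\begin{equation}
\langle\phi\rangle_b\le\frac{\langle K\rangle_b}{K(c)}\le\max\left(1,\frac{\langle t\rangle_b+0.0431}{c}\right).
\label{eq:crude}
\end{equation}

The left side is fixed by $G_{10}$. It is at least 0.197, 0.491 and 0.763 at 13, 25 and 100 TeV, respectively. For the right side we use $|u-\gd u|\le|u|^3/6$ on $-0.0431\le t\le2.41$, which gives
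\begin{equation}
10\,G_{0.1}-10^{-6}\le\langle t\rangle_b\le10.1\,G_{0.1}+0.0005\;.
\label{eq:t01}
\end{equation}
So $\langle t\rangle_b$ is at most 0.0486, 0.1254 and 0.3639 at the same energies. Taking ratios of Eq.~\eqref{eq:crude}, we find for every concave $K$
\begin{align}
4.1\times10^3&\le\eta(25\TeV)\le5.1\times10^4\;,\nonumber\\
1.8\times10^6&\le\eta(100\TeV)\le3.6\times10^7\;.
\label{eq:uncond}
\end{align}

\subsection{Sharp bounds with arbitrary phase space suppression}\label{sec:sharp}

To do better we use the local slope $p_E(x)=-\partial\ln F_E/\partial\ln x$. From now on we assume two conditions.
\begin{enumerate}
\item[(i)] $p_E(x)$ is nonnegative and nondecreasing in $x$.
\item[(ii)] At equal quark energy, the slope is no larger in the more energetic beam: $p_E(x\cdot13\TeV/E)\le p_{13}(x)$.
\end{enumerate}
If $v_{\min}$ is the lowest quark-quark energy retained, these are needed only for $x\ge(v_{\min}/E)^2$, and for the same quark energies at 13 TeV. For the band model at 25 TeV this means $x>0.11$. Softer quarks do not contribute, and we drop them.

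Both conditions hold for $F\propto x^{-a}(1-x)^b$ with $a,b\ge0$. For a fixed $\mu_F$, (ii) follows from (i). For $\mu_F=E$ it is a separate but mild requirement. Between 13 and 25 TeV the exponent $b$ runs by about one percent, while its coefficient $x/(1-x)$ in $p_E$ drops by a factor of at least 1.9. The growth of $p_E$ with $x$ is also stable under leading-order valence evolution.\footnote{Precisely, if a nonsinglet PDF $f\ge0$ is nondecreasing and log-concave in $r=\ln(1/x)$, it remains so at all higher scales. The splitting function $(1+z^2)/(1-z)$ increases with $z$. Cap its pole at a finite height. A small evolution step is then a convolution in $r$ with an atom at zero plus a nonincreasing density, and this kernel has a concave cumulative distribution. On any finite range of $r$, $f$ is itself proportional to a log-concave cumulative distribution. Distributions with log-concave survival functions are closed under convolution~\cite{BMP}, and by reflection so are those with log-concave cumulative distributions. Each step therefore preserves the property, which also survives the limits of zero step size and infinite cap.} We have not checked (i) and (ii) point by point on the CT18NNLO grid, so they remain assumptions.

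Condition (i) says that $g_E$ is nonincreasing and log-concave. By Eq.~\eqref{eq:L}, $L_E$ is then nonincreasing. It is also log-concave, because convolution preserves log-concavity~\cite{Prekopa}.

Next we need the composition formula~\cite{Karlin}, which follows by expanding the product on its right side. With $(A,B)=\int du\,A(u)B(u)$, it reads
\begin{align}
&(A_1,B_1)(A_2,B_2)-(A_1,B_2)(A_2,B_1)\nonumber\\
&=\iint_{u<u'}du\,du'\,[A_1(u)A_2(u')-A_1(u')A_2(u)]\nonumber\\
&\qquad\qquad\times[B_1(u)B_2(u')-B_1(u')B_2(u)]\;.
\label{eq:comp}
\end{align}
We call $A_2/A_1$ nondecreasing when the first bracket is nonnegative, which also covers functions with zeros.

Take $A_1=g_{13}$, $A_2=g_E$ and $B_j(u)=h(z_j-u)$, with $z_1<z_2$ and $h$ log-concave. The first bracket is nonnegative by (ii). The second is nonnegative because $z_1-u$ and $z_2-u'$ lie between $z_1-u'$ and $z_2-u$, and the two pairs have the same sum. So the ratio of convolutions $(g_E*h)/(g_{13}*h)$ is nondecreasing. Multiplying the ratios for $h=g_{13}$ and $h=g_E$, we see that $L_E/L_{13}$ is nondecreasing.

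Now use Eq.~\eqref{eq:comp} again, with $A_j=\hat\sigma_j$, $B_1=L_{13}$ and $B_2=L_E$. For any two nonnegative cross sections,
\begin{equation}
\hat\sigma_2/\hat\sigma_1\ \text{nondecreasing}\ \Longrightarrow\ \eta[\hat\sigma_2]\ge\eta[\hat\sigma_1]\;.
\label{eq:order}
\end{equation}
In particular, multiplying the band model by any nondecreasing factor gives
\begin{equation}
\eta\ge\eta_b\;,\qquad\eta_b(25\TeV)>8.5\times10^3\;,
\label{eq:floor}
\end{equation}
with $\eta=\eta_b$ for a constant factor. The factor may include a detection efficiency that rises with $v$.

For two-sided bounds, let $\eta_k=\eta[y^k]$ with $k\ge0$. If $K/y^{k_-}$ is nondecreasing and $K/y^{k_+}$ is nonincreasing, Eq.~\eqref{eq:order} gives
\begin{equation}
\eta_{k_-}\le\eta[K]\le\eta_{k_+}\;.
\label{eq:sharp}
\end{equation}
The two powers belong to this class, so neither bound can be improved. For concave $K$ the exact range is $[\eta_0,\eta_1]$. Monotonicity of $K$ alone gives no upper bound, since $\eta$ diverges as a cutoff is moved up to 13 TeV.

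The $\theta$ PSS has a single BC direction. With $d$ such directions and an isotropic momentum, the factor becomes
\begin{equation}
K_d(y)\propto\int_0^{\arccos e^{-y}}d\psi\,\sin^{d-1}\psi\;,
\end{equation}
with $K_1=K_\theta$. Its threshold exponent is $d/2$, as in Ref.~\cite{TW17}. The ratio $K_{d+1}/K_d$ is proportional to a weighted mean of $\sin\psi$ over a growing range, so it increases with $y$. Moreover,
\begin{equation}
\frac{K_d'(y)}{y^{d/2-1}}\propto\left(\frac{y}{e^{2y}-1}\right)^{1/2}\left(\frac{1-e^{-2y}}{y}\right)^{(d-1)/2}
\end{equation}
decreases, and hence so does $K_d/y^{d/2}$. Therefore
\begin{equation}
\eta[K_\theta]\le\eta[K_2]\le\eta[K_3]\le\cdots,\quad\eta[K_d]\le\eta_{d/2}\;.
\label{eq:iso}
\end{equation}
The $\theta$ PSS, which sets the top of the range in Ref.~\cite{QT}, thus gives the least enhancement of all isotropic models.

\subsection{Numerical bounds and the threshold exponent}\label{sec:num}

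Let $P_E(y)=L_E(y)/\int_0^\infty L_E$. We denote the average with $P_E$ over $y\ge0$ by $\langle\cdots\rangle$, and set
\begin{equation}
m_E=\langle y\rangle\;,\qquad\rho=m_E/m_{13}\;.
\end{equation}
Dropping the subscript, we have for every convex $\Phi$
\begin{equation}
\int_0^{2m}\frac{dy}{2m}\,\Phi\le\langle\Phi\rangle\le\int_0^\infty\frac{dy}{m}\,e^{-y/m}\,\Phi\;.
\label{eq:convex}
\end{equation}

This follows from the standard crossing argument~\cite{KN}. The difference of two distinct densities with the same mean changes sign at least twice. Since $P$ is nonincreasing, $P$ minus the uniform density must have the sign pattern $(+,-,+)$. Since $P$ is log-concave, so must the exponential density minus $P$. Subtract from $\Phi$ the linear function that agrees with it at the two crossings. This does not change its integral against the difference of the densities. The remainder also has the pattern $(+,-,+)$, so that integral is nonnegative.

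Apply Eq.~\eqref{eq:convex} to $y^k$ for $k\ge1$, and to $-y^k$ for $k\le1$. In both cases $\langle y^k\rangle/m^k$ lies between $2^k/(k+1)$ and $\Gamma(k+1)$. Hence
\begin{equation}
\left|\ln\frac{\eta_k}{\eta_0\,\rho^k}\right|\le\left|\ln\frac{\Gamma(k+2)}{2^k}\right|\;.
\label{eq:law}
\end{equation}
The law $\eta_k\simeq\eta_0\rho^k$ is exact at $k=1$. It holds within a factor 1.064 at $k=1/2$, and within a factor $3/2$ at $k=2$.

To obtain $\eta_0$ and $\rho$ from Table~\ref{tab:in}, we must remove the narrow bands below $M$. The sign patterns above imply $1/(2m)\le P(0)\le1/m$. Log-concavity gives $P(y)\le P(0)e^{-\lambda y}$, with $\lambda=-P'(0)/P(0)$, and normalization then requires $\lambda\le P(0)$. So
\begin{equation}
\frac1{2m}\le P(y)\le\frac{e^{|y|/m}}{m}\qquad(y\le0)\;.
\label{eq:below}
\end{equation}
Let $\epsilon$ and $\delta$ be the integrals of $P$ and $|y|P$ over the narrow bands. By definition,
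\begin{equation}
m=(1+\epsilon)\langle y\rangle_b+\delta\;,\qquad\eta_0=\eta_b\,\frac{1+\epsilon_{13}}{1+\epsilon_E}\;.
\label{eq:remove}
\end{equation}
Since $t-\gd t\ge-2\times10^{-5}$ on the bands, the values of $G_1$ show that $m\ge\langle y\rangle_b>0.031$ at every energy in Table~\ref{tab:in}.

Let the $i$th narrow band have lower edge $y_i$ and width $\omega_i$ in $y$. Table I of Ref.~\cite{QT} gives
\begin{align}
\textstyle\sum_i\omega_i&\ge1.20\times10^{-3}\;,\nonumber\\
\textstyle\sum_i\omega_i\,e^{|y_i|/0.031}&\le1.43\times10^{-3}\;,\nonumber\\
\textstyle\sum_i\omega_i|y_i|\,e^{|y_i|/0.031}&\le7.5\times10^{-6}\;.
\end{align}
Inserting these in Eqs.~\eqref{eq:below} and \eqref{eq:remove}, we find
\begin{gather}
6.0\times10^{-4}\le m\,\epsilon\le1.43\times10^{-3}\;,\nonumber\\
5\times10^{-4}\le m-\langle y\rangle_b\le1.7\times10^{-3}\;.
\label{eq:eps}
\end{gather}
Finally, Eq.~\eqref{eq:convex} gives $\langle t^3\rangle\le6(m+t_0)^3$, so
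\begin{equation}
G_1-2\times10^{-5}\le\langle t\rangle_b\le G_1+(m+t_0)^3\;.
\label{eq:t1}
\end{equation}
The cubic term is bounded by Eqs.~\eqref{eq:t01} and \eqref{eq:eps}.

At 25 TeV, for example, $0.1205\le G_1\le0.1211$ and the cubic term is below 0.0021. This gives $0.1204\le\langle t\rangle_b\le0.1232$ and $0.1092\le m_{25}\le0.1133$. In the same way $0.0320\le m_{13}\le0.0341$, so $3.20\le\rho\le3.55$. Table~\ref{tab:out} lists the results at all energies.

\begin{table*}
\caption{Bounds under conditions (i) and (ii). For $m_E$ we use the stronger of Eqs.~\eqref{eq:t01} and \eqref{eq:t1}. The other columns follow from Eqs.~\eqref{eq:law}, \eqref{eq:remove} and \eqref{eq:eps}, together with $\eta_b\le\eta_0\le\eta_1\le\eta_2$ from Eq.~\eqref{eq:order}. Every concave factor gives a value between $\eta_0$ and $\eta_1$.}
\label{tab:out}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$E/{\rm TeV}$ & $m_E$ & $\eta_0$ & $\eta_1$ & $\eta_2$\\
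\midrule
13 & 0.0320--0.0341 & 1 & 1 & 1\\
13.6 & 0.0368--0.0400 & 3.06--3.16 & 3.3--4.0 & 3.3--7.5\\
14 & 0.0394--0.0419 & 5.86--6.05 & 6.7--8.0 & 6.7--16\\
20 & 0.0797--0.0840 & $(1.17\text{--}1.23)\times10^3$ & $(2.7\text{--}3.3)\times10^3$ & $(0.42\text{--}1.3)\times10^4$\\
25 & 0.1092--0.1133 & $(8.58\text{--}8.89)\times10^3$ & $(2.7\text{--}3.2)\times10^4$ & $(0.58\text{--}1.7)\times10^5$\\
50 & 0.213--0.229 & $(3.22\text{--}3.33)\times10^5$ & $(2.0\text{--}2.4)\times10^6$ & $(0.83\text{--}2.6)\times10^7$\\
100 & 0.328--0.354 & $(2.52\text{--}2.60)\times10^6$ & $(2.4\text{--}2.9)\times10^7$ & $(1.5\text{--}4.8)\times10^8$
\end{tabular}
\end{ruledtabular}
\end{table*}

The $\theta$ PSS results of Ref.~\cite{QT} were not used as input, so they provide a check. Near threshold $K_\theta\propto y^{1/2}$. We find that $\eta_0\rho^{1/2}$ is 6.2--7.0 at 14 TeV and $(1.53\text{--}1.68)\times10^4$ at 25 TeV. Their direct integration, with a cutoff at 9.1 TeV, gives 6.5 and $1.56\times10^4$.

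Tye and Wong~\cite{TW17} estimate $d\simeq4$ and use a factor proportional to $(1-\sqrt{E_{\rm sph}/v})^2$. With the threshold at $M$ this is $K_{\rm TW}=(1-e^{-y/2})^2$. It is convex for $y\le\ln4$, which covers the whole range at 25 TeV, and it lies between $y^2/4-y^3/8$ and $y^2/4$. Also, $K_{\rm TW}/y^2$ decreases. Equations~\eqref{eq:sharp} and \eqref{eq:convex} then give
\begin{equation}
\eta_0\,\frac{m_{25}^2/3-m_{25}^3/4}{m_{13}^2/2}\le\eta[K_{\rm TW}]\le\eta_2\;,
\end{equation}
that is, $5.3\times10^4\le\eta(25\TeV)\le1.7\times10^5$. This is more than three times the largest value in the range of Ref.~\cite{QT}.

We can also bound cross sections that do not increase. If only $v^2\hat\sigma$ is nondecreasing, as with the unitarity cap of Ref.~\cite{PPS}, we compare it with $K=e^{-2y}$. Equations~\eqref{eq:order} and \eqref{eq:convex} and Jensen's inequality give
\begin{equation}
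\eta\ge\eta_0\,e^{-2m_E}(1+2m_{13})\;.
\label{eq:unit}
\end{equation}
If $\hat\sigma$ is completely arbitrary above $M$ and zero below, the monotonicity of $L_E/L_{13}$ and Eq.~\eqref{eq:below} still give
\begin{equation}
\eta\ge\frac{L_E(0)}{L_{13}(0)}=\eta_0\,\frac{P_E(0)}{P_{13}(0)}\ge\frac{\eta_0}{2\rho}\;.
\label{eq:any}
\end{equation}
At 25 TeV these two bounds exceed $7.2\times10^3$ and $1.2\times10^3$, respectively.

A tunneling tail can be included without reference to Bloch bands. Let $\hat\sigma$ be nondecreasing above $M$, and let $\hat\sigma(y)\le\hat\sigma(0)e^{\gamma y}$ for $v_{\min}\le v<M$, with $\gamma m_{13}>1$. By Eq.~\eqref{eq:below}, the tail at 13 TeV is at most $1/(\gamma m_{13}-1)$ times the contribution from $v\ge M$. Dropping the tail at the higher energy, we have
\begin{equation}
\eta\ge\eta_0\left(1-\frac1{\gamma m_{13}}\right).
\label{eq:tail}
\end{equation}
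For $\gamma\ge100$ this gives $\eta(25\TeV)\ge5.8\times10^3$. For a cross section proportional to $e^{-4\pi\mathcal F/\alpha_W}$ with $\alpha_W=1/30$, it suffices that $\mathcal F$ is nonincreasing and that $-d\mathcal F/dy\ge0.27$ in the tail.

\section{Growth of the Same Sign Lepton Multiplicity}\label{sec:lep}

The mean number of same sign charged leptons is proportional to $N_E$, the average of $|\Delta n|$ over BV events~\cite{QT}. The fermions produced at each step tilt the potential, and energy also leaks into the BC directions~\cite{QT19}. We describe these effects by the following step model.

The energy in the BV direction is $E_V=ve^{-\zeta}$, where $\zeta\ge0$ is random and independent of $v$. The PSS factor is then $K(y)={\rm Prob}(\zeta\le y)$. We take $K$ to be log-concave, with $K/y^k$ nonincreasing. This covers no PSS ($k=0$), $K_\theta$ ($k=1/2$) and $K_{\rm TW}$ ($k=2$).

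An event can reach $|\Delta n|\ge j+1$ only if $E_V\ge M+D_j$, and it then does so with an energy-independent probability $w_j$. Here $D_0=0$ and $1=w_0\ge w_1\ge\cdots$. The costs $D_{j+1}-D_j$ are positive and nondecreasing, and a linear tilt makes them equal. The $D_j$ and $w_j$ are otherwise arbitrary.

Let $R_E(D)$ be the fraction of BV events with $E_V\ge M+D$. With $s=\ln(1+D/M)$ and $S_E(s)=\int_s^\infty P_E$,
\begin{gather}
R_E(D)=\frac{\langle K(y-s)\rangle}{\langle K(y)\rangle}=\frac{\overline{S_E(s+\zeta)}}{\overline{S_E(\zeta)}}\;,\label{eq:R}\\
N_E=\sum_{j\ge0}w_jR_E(D_j)\;,
\end{gather}
where the bar is the average over $\zeta$. Since $S_E$ is convex and nonincreasing, and $s$ is concave in $D$, $R_E$ is convex and nonincreasing. For $s'>s$, log-concavity makes $K(y-s')/K(y-s)$ nondecreasing in $y$. So $R_E/R_{13}$ is nondecreasing in $D$, by Eq.~\eqref{eq:order}.

Define the nonincreasing function $\Omega(D)=w_{j+1}/(D_{j+1}-D_j)$ for $D_j\le D<D_{j+1}$, and let $J_E=\int dD\,\Omega R_E$. On each interval, the mean of $R_E$ lies between $R_E(D_{j+1})$ and $[R_E(D_j)+R_E(D_{j+1})]/2$. Summing over $j$ and using $w_{j+1}\le w_j$,
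\begin{equation}
\tfrac12+J_E\le N_E\le1+J_E\;.
\end{equation}
Let $X_E=\int dD\,R_E$, which is the mean of $E_V-M$. Equation~\eqref{eq:comp}, with $A_1=\Omega$, $A_2=1$, $B_1=R_{13}$ and $B_2=R_E$, gives $J_E/J_{13}\le X_E/X_{13}$. Therefore
\begin{equation}
\frac{N_E}{N_{13}}\le\max\left(2,\frac{X_E}{X_{13}}\right).
\label{eq:NX}
\end{equation}
The value $X_E/X_{13}$ is approached when all $w_j=1$ and the tilt is small.

It remains to bound $X_E$ from above and $X_{13}$ from below. The function $S_E$ is log-concave~\cite{Prekopa} with $S_E(0)=1$, so $S_E(s+\zeta)\le S_E(s)S_E(\zeta)$. Then $R_E\le S_E(s)$, and Eq.~\eqref{eq:convex} gives
\begin{equation}
X_E\le M\langle e^y-1\rangle\le\frac{Mm_E}{1-m_E}\;.
\end{equation}

For the lower bound, let $H(y)=\int_0^yK$. Since $dD\ge M\,ds$, we have $X_{13}\ge M\langle H\rangle/\langle K\rangle$. The nonincreasing density $P_{13}$ is a mixture of uniform densities on intervals $[0,W]$, and the mean of $W$ is $2m_{13}$. On one such interval the average of $K$ is $H(W)/W$. The average of $H$ is at least $H(W)/(k+2)$, because $H/y^{k+1}$ is nonincreasing. Both $W$ and $H(W)/W$ are nondecreasing in $W$, so the mean of their product is at least the product of their means. Hence $X_{13}\ge2Mm_{13}/(k+2)$, and
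\begin{equation}
\frac{N_E}{N_{13}}\le\max\left[2,\left(1+\frac k2\right)\frac{\rho}{1-m_E}\right].
\label{eq:N}
\end{equation}

At 25 TeV this bound is 4.0 without PSS, 5.0 for the $\theta$ PSS and 8.0 for $K_{\rm TW}$, whatever the size of the tilt. The first number is close to optimal, since in that case $X_{25}/X_{13}\ge\rho(1-m_{13})>3.0$.

The total lepton yield grows by $\eta N_E/N_{13}$. This is less than $3.6\times10^4$ without PSS. For the $\theta$ PSS it is less than $9\times10^4$, by Eqs.~\eqref{eq:iso} and \eqref{eq:law}. Neither reaches the overall gain of $10^5$ suggested in Ref.~\cite{QT}, even for the most favorable tilt.

\section{Summary and Discussion}

We have replaced the comparison of a few phase space models by bounds that hold for all quark-level cross sections in a given class. For concave factors, Eq.~\eqref{eq:uncond} needs only positivity of the PDFs and the published integrals. With the slope conditions (i) and (ii), and a threshold at $M\simeq9.1\TeV$, the enhancement from 13 to 25 TeV obeys
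\begin{align}
\eta&\ge1.2\times10^3&&\text{any }\hat\sigma\;,\nonumber\\
\eta&\ge7.2\times10^3&&v^2\hat\sigma\text{ nondecreasing}\;,\nonumber\\
\eta&\ge8.5\times10^3&&\hat\sigma\text{ nondecreasing}\;,\nonumber\\
\eta&=(0.85\text{--}3.2)\times10^4&&\hat\sigma\text{ concave in }\ln v\;,\nonumber\\
\eta&=(0.53\text{--}1.7)\times10^5&&\text{Tye-Wong factor}\;.
\end{align}
The third and fourth lines are optimal, up to the widths of the intervals in Table~\ref{tab:out}. At higher energies the concave class gives
\begin{align}
\eta(50\TeV)&=(0.32\text{--}2.4)\times10^6\;,\nonumber\\
\eta(100\TeV)&=(0.25\text{--}2.9)\times10^7\;.
\end{align}

These numbers refer to the PDF set and factorization scale of Ref.~\cite{QT}. They do not include the PDF uncertainty, which is sizable at large $x$. The inequalities of Sec.~\ref{sec:sharp} and Eqs.~\eqref{eq:law} and \eqref{eq:N} apply to any PDFs that obey (i) and (ii). None of the bounds fixes the normalization $\sigma_0$, so they do not decide whether BV is observable.

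They do show that a gain of about four orders of magnitude or more at 25 TeV follows from any cross section that turns on steeply at the barrier and does not fall afterwards, whether or not the Bloch-wave picture holds. By Eq.~\eqref{eq:law}, the remaining freedom lies mainly in the threshold exponent. If BV events are seen at two collision energies, the ratio of the rates will constrain this exponent, and in isotropic models the number of BC directions.

\end{document}
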